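\documentclass{elsarticle}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\lcp}{\operatorname{lcp}}

\begin{document}

\begin{frontmatter}

\title{On the density of primary repetitions in words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kolpakov calls a run secondary if it is generated by two adjacent runs whose
period is at least three times smaller, and primary otherwise. We replace 3 by
any $k\ge 3$ and prove that a word of length~$n$ has at most $(k+15)n/(4\lambda)$
primary runs with period at least~$\lambda$. The coefficient cannot be lowered
to $(k+4)/4$. For $k=3$ this reduces the known coefficient from $12$ to $9/2$,
against a lower bound of $8/3$. We also find the asymptotically exact dependence
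on~$k$ for the sum of exponents and for the number of primary runs through one
letter. Finally, the supremum of the density of all runs with period at
least~$\lambda$ is exactly $1/2$ for every $\lambda\ge 9$.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Throughout the paper $w=w[1]\ldots w[n]$ is a nonempty word over an arbitrary
alphabet. We write $w[i..j)$ for the factor occupying the positions
$i,\ldots,j-1$. As in~\cite{Kol}, $u\equiv v$ means that two factors occupy the
same positions, while $u=v$ means only that they spell the same word. A word~$u$
has {\it period}~$p$ if any two of its letters at distance~$p$ are equal. Its
minimal period is $p(u)$, and its {\it exponent} is $e(u)=|u|/p(u)$. A word is
{\it primitive} if it is not a power of a shorter word. A {\it run}, or
{\it maximal repetition}, is a factor~$r$ with $e(r)\ge 2$ which loses the period
$p(r)$ when a neighbouring letter of~$w$ is added to it. By the period of a run
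we always mean the minimal one.

Runs encode all repetitions of a word, and their number has been studied
extensively. Kolpakov and Kucherov~\cite{KK} proved that it is $O(n)$. After many
improvements of the constant, Bannai et al.~\cite{Runs} used Lyndon words to show
that there are fewer than~$n$ runs and that their exponents sum to less
than~$3n$. A further improvement for binary words is given in~\cite{Beyond}.

These bounds do not decrease when only runs with period at least~$\lambda$ are
counted. There is a real obstacle: the word $(01)^m(10)^m$ has about $n/4$ such
runs when $m$ is much larger than~$\lambda$. All of them, however, are generated
by two adjacent runs with period~2. Developing~\cite{GKP}, Kolpakov~\cite{Kol}
called a generated run {\it secondary} if its period is at least three times that
of its generators, and called the remaining runs {\it primary}. For the primary
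runs with period at least~$\lambda$ his proofs give three bounds. Their number is
less than $12n/(\lambda-\frac12)$. Their exponents, together with those of the
runs they generate, sum to less than $72n/(\lambda-\frac12)$. Fewer than
$44\ln\bigl(n/(\lambda-\frac12)\bigr)$ of them contain a given letter. He
conjectured that bounds of the same order hold when the threshold~3 is replaced
by any $k\ge3$.

The same families of generated runs occur in other work. Crochemore and
Ilie~\cite{CI} treat them as an exceptional case and charge them to the periodic
factors on which they lie. Charalampopoulos et al.~\cite{Pyr}, building
on~\cite{Amir}, call them pyramids of layers. They observe that the number of
other runs with period at least~$\lambda$ is $O(n/\lambda)$. We know of no
improvement of the constants of~\cite{Kol}.

In this paper we take an arbitrary threshold $k\ge 3$ and prove the three bounds
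in the form
$$
\frac{k+15}{4}\cdot\frac n\lambda,\qquad
\frac{k+19}{2}\cdot\frac n\lambda,\qquad
\left(\frac{k}{\ln k}+O\Bigl(\frac{k}{\ln^2k}\Bigr)\right)\ln\frac n\lambda+O(k).
$$
We show that the leading coefficients $k/4$, $k/2$ and $k/\ln k$ are optimal.
This establishes the conjecture with the exact asymptotic dependence on~$k$.
(Bounds with much larger coefficients can be derived from~\cite{Kol} by applying
its results with $\lambda/k$ in place of~$\lambda$.) For $k=3$ the coefficients
$12$ and $72$ become $9/2$ and $11$, and they cannot be less than $8/3$ and
$16/3$. For all pairs $(k,\lambda)$ we determine the maximum density of primary
runs up to an additive error $O(1/\lambda)$ independent of~$k$. When no runs are
discarded the answer is exact: for $\lambda\ge9$ there are fewer than $n/2$ runs
with period at least~$\lambda$, and the constant $1/2$ is optimal for each
such~$\lambda$.

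Our starting point is the Lyndon root method of~\cite{Runs}. We also use the
observation of Bannai, Mieno and Nakashima~\cite{BMN} that the extension of a run
to the left of its Lyndon root is bounded by the adjacent node of the Lyndon
tree. We weight each position by the number of windows of length~$\lambda$ in
which it starts the least suffix, in the spirit of minimizers~\cite{Winnow}. The
main step is to show that a Lyndon root of small weight is either followed by
positions carrying the missing weight or belongs to a generated run.

\section{Auxiliary definitions and results}

A {\it cyclic root} of a run~$r$ is a factor of~$r$ of length $p(r)$. Cyclic roots
are primitive. Two factors are {\it non-separated} if they overlap or are
adjacent. The following is a standard consequence of the periodicity lemma
(see~\cite{Lothaire}).

\begin{proposition}
Two different runs with periods $p$ and~$q$ share fewer than $p+q$ positions.
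If $p=q$, they share fewer than~$p$ positions.
\label{overlap}
\end{proposition}

In particular, a run is non-separated from at most one other run of the same
period on each side, and a position lies in at most two runs of a given period.

Fix a linear order on the alphabet. We use this order and its reverse, and the
definitions below are made separately for each of the two. A {\it Lyndon word} is
a nonempty word which is lexicographically smaller than all its nonempty proper
suffixes. It has no {\it border}, that is, no nonempty proper prefix which is also
a suffix. Every primitive word has exactly one cyclic shift which is a Lyndon
word~\cite{Lothaire}.

For $1\le i,j\le n+1$ we write $i\lhd j$, and say that $i$ is {\it lower}
than~$j$, if $w[i..n+1)$ is lexicographically smaller than $w[j..n+1)$. A proper
prefix is always considered smaller. The length of the longest common prefix of
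these suffixes is $\lcp(i,j)$. We add a position~0 which is lower than all the
others. For $1\le i\le n$ let $a(i)$ and $b(i)$ be the nearest positions lower
than~$i$ to the left and to the right of~$i$. The next two lemmas are essentially
known (see~\cite{Runs,BMN}).

\begin{lemma}
The word $w[i..b(i))$ is a Lyndon word. If $a(i)\ge1$, so is $w[a(i)..i)$.
\label{lyndon}
\end{lemma}

{\bf Proof.} Both words have the form $w[h..j)$, where $h\lhd g$ and $j\lhd g$
whenever $h<g<j$. If this word had a border of length~$c$, then deleting $c$
common letters from $h\lhd j-c$ would give $h+c\lhd j$, which is false. So each
comparison $h\lhd g$ is decided by a mismatch inside $w[g..j)$. \qed

\medskip
We say that a run $r\equiv w[s..f)$ with period~$p$ {\it falls} if $f=n+1$ or
$w[f]$ is smaller than $w[f-p]$. An {\it anchor} of~$r$ is the first position of a
cyclic root which is a Lyndon word. The anchors form a nonempty arithmetic
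progression with difference~$p$, and the first of them is less than $s+p$.

\begin{lemma}
If a run $r\equiv w[s..f)$ with period~$p$ falls, then $b(i)=i+p$ and $a(i)<s$
for each anchor~$i$ of~$r$.
\label{anchors}
\end{lemma}

{\bf Proof.} Since $r$ falls, $i+p\lhd i$. For $i<g<i+p$ we have $i\lhd g$ by the
Lyndon property. Let $s\le g<i$. If $g$ is an anchor, repeating the first remark
gives $i\lhd g$. Otherwise the cyclic root at~$g$ is larger than that at~$i$, and
again $i\lhd g$. \qed

\medskip
By this lemma and Proposition~\ref{overlap}, different falling runs have no
common anchor.

From now on $\lambda$ is a positive integer. A {\it window} is a set of $\lambda$
consecutive positions among $1,\ldots,n$. Let $\mu(i)$ be the number of windows
whose lowest position is~$i$. These are the windows which contain~$i$ and lie
strictly between $a(i)$ and $b(i)$. Counting them gives the following.

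\begin{proposition}
We have $\sum_i\mu(i)=\max\{n-\lambda+1,0\}$. If $i-a(i)\ge\lambda$ or
$b(i)-i\ge\lambda$, then $\mu(i)=\min\{i-a(i),\,b(i)-i,\,\lambda\}$.
\label{windows}
\end{proposition}

Suppose that $j=b(i)\le n$ and that $y=b(j)-j$ satisfies $y<\lambda\le j-i$. Put
$$
Y=w[j..j+y),\qquad m=y+\lcp(j,j+y),\qquad c=\lfloor m/y\rfloor .
$$
Thus $w[j..j+m)$ is the longest factor with period~$y$ starting at~$j$. We call
$C(j)=\{j,j+y,\ldots,j+(c-1)y\}$ a {\it chain} with {\it step}~$y$.

\begin{lemma}
In this situation the following statements hold.
\begin{enumerate}
\item[(a)] $\lcp(i,j)\le m$.
\item[(b)] Each $g\in C(j)$ has $b(g)=g+y$ and $\mu(g)=y$.
\item[(c)] The word $Y$ does not occur at position $j-y$.
\end{enumerate}
Chains with different first positions are disjoint.
\label{chains}
\end{lemma}

{\bf Proof.} Note that $i\lhd i+y$, because $i+y<b(i)$.

(a) If $\lcp(i,j)>m$, then the comparison $j+y\lhd j$ is decided inside
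$w[j..j+m+1)$, and this word also occurs at~$i$. Hence $i+y\lhd i$, a
contradiction.

(b) Since $g-j\le\lcp(j,j+y)$, deleting $g-j$ common letters from $j+y\lhd j$
gives $g+y\lhd g$. The Lyndon word~$Y$ occurs at~$g$, so $b(g)=g+y$. By induction
$g$ is lower than all of $i,\ldots,g-1$. Thus $g-a(g)>\lambda$, and $\mu(g)=y$.

(c) We have $j\lhd i\lhd j-y$. If $Y$ occurs at $j-y$ as well as at~$j$, then it
occurs at~$i$. Deleting it from $i\lhd j-y$ gives $i+y\lhd j\lhd i$, a
contradiction.

Finally, let $C(j)$ and $C(j')$ meet, where $j<j'$. By~(b) they have the same
step, so $j'\in C(j)$. This contradicts~(c) for~$j'$. \qed

\section{Primary and secondary repetitions}

Two runs are {\it cognate} if they have a pair of equal cyclic roots. Let
$r'\equiv w[s'..f')$ and $r''\equiv w[s''..f'')$, where $s'<s''$, be cognate
non-separated runs with period~$q$, and let $k\ge3$ be an integer. A run
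$r\equiv w[s..f)$ is {\it $k$-generated} by the pair $(r',r'')$ if
$$
p(r)\ge kq,\qquad s'<s<f',\qquad s''<f<f''.
$$
A run is {\it $k$-secondary} if it is $k$-generated by some pair, and
{\it $k$-primary} otherwise. For $k=3$ this is the definition of~\cite{Kol}.
Let $Rp^k_\lambda(w)$ be the set of $k$-primary runs with period at
least~$\lambda$, and let $Rs^k_\lambda(w)$ be the set of runs $k$-generated by
pairs of them. A $k$-generated run is 3-generated by the same pair, so the
following facts hold for every~$k$ (\cite{Kol}, Lemmas 9 and~10 and Corollary~11).

\begin{lemma}
A $k$-secondary run~$r$ has only one generating pair $(r',r'')$, and both members
of this pair are 3-primary. In the above notation
$r\equiv w[s''-p(r)..f'+p(r))$, and the residue of $p(r)$ modulo~$q$ depends only
on the pair.
\label{generated}
\end{lemma}

The {\it arm} of a run $r\equiv w[s..f)$ is the factor $w[s..f-p(r))$. By
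Lemma~\ref{generated}, the arm of a generated run lies in its left generator.
This gives a convenient test.

\begin{corollary}
If every period of the arm of~$r$ exceeds $p(r)/k$, then $r$ is $k$-primary.
\label{test}
\end{corollary}

Every run falls for at least one of the two orders. We choose such an order and
call it the {\it own order} of the run. Unless stated otherwise, anchors and the
functions $a,b,\mu$ are taken in the own order of the run under discussion.
Let $\nu(r)$ be the number of anchors of~$r$.

Let $r\equiv w[s..f)$ have period $p\ge\lambda$ and first anchor~$i$. Put
$$
h=a(i),\qquad j=b(i)=i+p,\qquad x=i-h,\qquad \alpha=i-s,\qquad \beta=f-j .
$$
Then $\beta=\lcp(i,j)$ and $\alpha+\beta\ge p$, and $\alpha<x$ by
Lemma~\ref{anchors}. We call $r$ {\it weak} if $2x<\lambda$. For a weak run
\begin{equation}
\beta>p-x>x.
\label{beta}
\end{equation}
In particular, $j\le n$. We call $j$ the {\it target} of~$r$. A weak run is
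{\it open} if $h\lhd j$, and it is a {\it layer} if $j\lhd h$. The latter name is
borrowed from~\cite{Pyr}, where it has a slightly different meaning.

\begin{lemma}
Let $r$ be a layer. There are cognate non-separated runs $L\equiv w[s_L..f_L)$
and $R\equiv w[s_R..f_R)$ with period $x\ge2$ and the following properties.
\begin{enumerate}
\item[(a)] $L$ contains $w[h..f-p)$, has the anchor~$i$ and does not fall.
$R$ contains $w[s+p..f)$, starts at $s+p$ and has the first anchor~$j$.
\item[(b)] If $|R|\ge p+x$ and $p\ge kx$, then $r$ is $k$-generated by $(L,R)$.
\item[(c)] If $|R|<p+x$, then $b(j)=j+x$.
\end{enumerate}
All three statements refer to the own order of~$r$.
\label{layers}
\end{lemma}

{\bf Proof.} (a) From $j\lhd h\lhd i$ we get $h\ge1$ and $\lcp(h,i)\ge\beta$.
So $w[h..i+\beta)\equiv w[h..f-p)$ has period~$x$. The word $X=w[h..i)$ is a
Lyndon word, and by~(\ref{beta}) it occurs at $h$, $i$ and~$j$. Since $X$ has no
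border, $x$ is the minimal period both of $w[h..f-p)$ and of the copy
$w[s+p..f)$ of the arm. These factors are longer than $2x$, so they extend to
cognate runs $L$ and~$R$. The runs are non-separated because $f-p\ge s+p$.
As $h\le s-1$, we have
$$
w[s+p-1]\ne w[s-1]=w[s-1+x]=w[s+p-1+x].
$$
Hence $s_R=s+p$ and $L\not\equiv R$. Different cognate runs with period~1 are
separated, so $x\ge2$. The anchor~$j$ of~$R$ is the first one, since
$j-s_R=\alpha<x$. Finally, $h$ is an anchor of~$L$ and $h\lhd h+x$, so $L$ does
not fall.

(b) By Proposition~\ref{overlap}, $f-p\le f_L<s_R+x$. Hence $f<s_R+p+x\le f_R$.
The inequalities $s_L<s<f_L$ and $s_R<f$ follow from~(a).

(c) Suppose that $R$ does not fall. Then the suffix at~$j$ agrees with
$XXX\ldots$ for $f_R-j$ letters and continues with a larger letter. The suffix
at~$h$ agrees with $XXX\ldots$ for at least $x+\beta$ letters. Since $j\lhd h$, we
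obtain $f_R-j\ge x+\beta$, so $|R|\ge\alpha+x+\beta\ge p+x$. Thus, if $|R|<p+x$,
then $R$ falls, and Lemma~\ref{anchors} applies. \qed

\medskip
We call $L$ and $R$ the {\it left} and {\it right bases} of the layer. The layer
is {\it inner} if $|R|\ge p+x$, and {\it outer} otherwise. Either base determines
the other one. The bases determine the own order of the layer, since $L$ does
not fall for it, and then they determine~$j$. As $i$ is an anchor of~$L$,
different layers with the same bases have different periods, congruent
modulo~$x$. All these periods are at most $|R|$. Therefore at most one layer with
given bases is outer.

\section{Main results}

Our density bounds rest on one charging argument. For each of the two orders we
put $2\mu(i)$ coins on every position~$i$, keeping the coins of the two orders
apart. There are $4\max\{n-\lambda+1,0\}\le4n$ coins in total.

\begin{lemma}
Let $Q$ be a set of runs with periods at least~$\lambda$, and let each $r\in Q$
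cost $\lambda\nu(r)$ coins. Then all costs can be paid, except for a debt of
$\lambda-2x$ for each inner layer in~$Q$. Moreover, coins on a position~$g$ with
$b(g)-g<\lambda$ are spent only if $g$ lies in a chain, and a chain with step
$y<\lambda/2$ spends at most $2\lambda-2-2y$ coins.
\label{coins}
\end{lemma}

{\bf Proof.} Each run is paid for in its own order, so we fix one order. An
anchor~$i$ of a run of~$Q$ has $b(i)-i\ge\lambda$, and so it holds
$2\min\{i-a(i),\lambda\}$ coins. Let it pay $\min\{2(i-a(i)),\lambda\}$ of them.
If $i$ is not the first anchor of its run, then $i-a(i)>\lambda$ by
Lemma~\ref{anchors}. Thus only the weak runs remain in debt, each owing
$\lambda-2x$. We pay the debts of open runs and outer layers, grouping them by
their target~$j$.

At most one open run has target~$j$. Indeed, for such a run $h=a(j)$, and its
first anchor is the lowest position strictly between $a(j)$ and~$j$. Also, at most
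one outer layer has target~$j$. Indeed, its right base is the run with period
$b(j)-j$ containing $w[j..b(j))$, by Lemma~\ref{layers}(c). Consider a target
with at least one of these two debts.

Case I. Let $b(j)-j\ge\lambda$. Then there is no outer layer with target~$j$.
Since $j-a(j)>\lambda$, the position~$j$ received $2\lambda$ coins. It has spent
at most~$\lambda$ of them as an anchor, and the rest pays for the open run.

Case II. Let $y=b(j)-j<\lambda$. By Lemma~\ref{chains}, the chain $C(j)$ received
$2cy$ coins. It contains no anchor of a run of~$Q$ and no position used in
Case~I, and it is disjoint from the other chains. So all its coins are available.

Subcase II.1. Let there be one debt, belonging to a run with parameters
$p,x,\beta$. As $c\ge1$, Lemma~\ref{chains}(a) and~(\ref{beta}) give
$$
2cy>m\ge\beta>p-x>\lambda-2x .
$$

Subcase II.2. Let there be an outer layer with parameters $h,p,x$ and an open run
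with parameters $i',p',x',\beta'$. Then $y=x$. The position~$h$ is lower than all
positions strictly between $h$ and~$j$, and $j\lhd h$. Hence $a(j)<h$, and the
lowest position~$i'$ strictly between $a(j)$ and~$j$ satisfies $i'\le h$. Thus
$p'\ge p+x$. Using $m\ge\beta'>p'-x'$, we obtain
$$
2cy>2(m-x)>2(p'-x'-x)\ge2\lambda-2x'>(\lambda-2x')+(\lambda-2x).
$$

In both subcases the chain can pay. It spends at most $\lambda-2$ coins on an open
run, and $\lambda-2y$ coins on an outer layer if there is one. \qed

\medskip
To bound the remaining debts we introduce the quantity
$$
\gamma_k(\lambda)=\max_{x=2,3,\ldots}\ \frac1x\left(1-\frac{\lambda}{(k+1)x}\right).
$$

\begin{theorem}
Let $k\ge3$, $\lambda\ge1$ and $Q=Rp^k_\lambda(w)\cup Rs^k_\lambda(w)$. Then
$$
|Rp^k_\lambda(w)|+|Rs^k_\lambda(w)|\le\sum_{r\in Q}\nu(r)\le
\min\left\{\frac{k+15}{4\lambda},\ \gamma_k(\lambda)+\frac4\lambda\right\}\cdot n .
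$$
\label{count}
\end{theorem}

{\bf Proof.} The first inequality is clear. An inner layer in~$Q$ has $p<kx$.
Otherwise, by Lemmas \ref{layers}(b) and~\ref{generated}, it would be
$k$-secondary and its only generating pair would have period $x<\lambda$.

Let $R\equiv w[s_R..f_R)$, with period~$x$, be the right base of exactly $t\ge1$
inner layers of~$Q$. The largest of their periods is at least $\lambda+(t-1)x$.
Hence
\begin{equation}
\lambda+(t-1)x<kx,\qquad |R|\ge\lambda+tx .
\label{pyramid}
\end{equation}
Let $R^\circ\equiv w[s_R+x..f_R-x)$. We claim that these factors are pairwise
disjoint. Two such bases with periods $x_1,x_2$ share fewer than $x_1+x_2<\lambda$
positions. Both are longer than~$\lambda$, so neither contains the other, and
removing $x_1$ and $x_2$ letters from their ends removes the overlap. Therefore
$\sum_R|R^\circ|\le n$.

Put $v=\lambda-2x>0$. The total debt of the inner layers with right base~$R$
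is~$tv$. By~(\ref{pyramid}), $v+tx<(k-1)x$ and $v+tx\le|R^\circ|$. So
$$
tv\le\frac{(v+tx)^2}{4x}\le\frac{k-1}{4}\,|R^\circ| .
$$
Lemma~\ref{coins} now gives $\lambda\sum_{r\in Q}\nu(r)\le4n+(k-1)n/4$, which is
the first bound. Since $v<\lambda$ and $x\ge2$, we also have
$$
\frac{tv}{|R^\circ|}\le\frac{tv}{v+tx}\le\frac{t\lambda}{\lambda+tx}
=\frac\lambda x\left(1-\frac{\lambda}{\lambda+tx}\right)\le\lambda\gamma_k(\lambda),
$$
where the last step uses~(\ref{pyramid}). This gives the second bound. \qed

\begin{theorem}
The sum of the exponents of all runs in $Rp^k_\lambda(w)\cup Rs^k_\lambda(w)$ is
at most $(k+19)n/(2\lambda)$.
\label{exponents}
\end{theorem}

{\bf Proof.} Let such a run~$r$ have period~$p$ and first anchor~$i$. It consists
of $\alpha$ letters, then $\nu(r)$ cyclic roots, then fewer than~$p$ letters. From
$\alpha<p$, $\alpha<x$ and $p\ge\lambda$ we get
$\alpha/p<\min\{x,\lambda\}/\lambda=\mu(i)/\lambda$. Hence
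$$
e(r)<\nu(r)+1+\frac{\mu(i)}\lambda\le2\nu(r)+\frac{\mu(i)}\lambda .
$$
Within one order the first anchors are distinct, so the terms $\mu(i)$ sum to at
most~$2n$. It remains to apply Theorem~\ref{count}. \qed

\medskip
Let $\rho_k(\lambda)$ be the supremum of $|Rp^k_\lambda(w)|/|w|$ over all
words~$w$. Let $\rho_\infty(\lambda)$ be the same supremum when all runs with
period at least~$\lambda$ are counted. The second bound of Theorem~\ref{count} is
accurate in the whole range of the parameters.

\begin{theorem}
For all $k\ge3$ and $\lambda\ge1$,
$$
\gamma_k(\lambda)-\frac2\lambda\le\rho_k(\lambda)\le\gamma_k(\lambda)+\frac4\lambda .
$$
\label{range}
\end{theorem}

{\bf Proof.} Only the lower bound is left. Let $x$ attain the maximum in
$\gamma_k(\lambda)$. This maximum is positive, so $(k+1)x>\lambda$. Take
$X=0^{x-1}1$ and $w=(X^k0)^N$. For $1\le l\le k-1$, each of the $N-1$ boundaries
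between copies of $X^k0$ is the centre of a square $(X^l0)^2$. The word $X^l0$ is
primitive, as cyclically it contains $0^x$ only once. So the square extends to a
run with period $lx+1<kx$. The arm of this run contains~$X$, so it has no period
less than~$x$. By Corollary~\ref{test} the run is $k$-primary.

Each square contains an occurrence of $10^x1$. Consecutive occurrences of this
word in~$w$ are $kx+1$ apart, so a run with a smaller period cannot contain two of
them. Hence all our runs are different. At least $k-1-\lambda/x$ values of~$l$
give a period not less than~$\lambda$. Letting $N\to\infty$ and using
$kx+1\le(k+1)x$, we obtain
$$
\rho_k(\lambda)\ge\frac{k-1-\lambda/x}{(k+1)x}
=\gamma_k(\lambda)-\frac{2}{(k+1)x}\ge\gamma_k(\lambda)-\frac2\lambda .
$$
This proves the theorem. \qed

\medskip
When all runs are counted, the error term can be removed. For this we use coins
which Lemma~\ref{coins} leaves unspent.

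\begin{theorem}
A word of length~$n$ has fewer than $n/2$ runs with period at least~$9$.
Moreover, $\rho_\infty(\lambda)=1/2$ for every $\lambda\ge9$.
\label{half}
\end{theorem}

{\bf Proof.} The preceding construction with $x=2$ and $k\to\infty$ gives
$\rho_\infty(\lambda)\ge1/2$ for every~$\lambda$. For the upper bound we apply
Lemma~\ref{coins} with $\lambda=8$ to the set~$Q$ of all runs with period at
least~9. There are fewer than $4n$ coins, so it suffices to pay the remaining
debts.

Let $L$ be the left base of exactly $t\ge1$ inner layers of~$Q$. Its period~$x$ is
2 or~3, and these layers owe $t(8-2x)$ coins. By Lemma~\ref{layers}(a), $|L|$
exceeds the period of each of them, so $|L|\ge10+(t-1)x$.

We pass to the order opposite to the own order of these layers. In this order $L$
falls. Let $G$ be the set of its anchors. Different runs~$L$ give disjoint sets of
coins in this way. We claim that at least $2(|L|-x-6)$ coins on~$G$ are unspent.

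Case I. Let no chain meet~$G$. Each $g\in G$ has $b(g)-g=x<8$, so no coins on~$G$
have been spent. Consider the prefix of~$L$ which ends with the cyclic root at its
last anchor. Its length is at least $|L|-x+1$, so it contains at least $|L|-x-6$
windows. By Lemma~\ref{anchors}, the lowest position of each of these windows is
the last anchor in that window. This proves the claim.

Case II. Let a chain meet~$G$. Then its step is~$x$, and it consists of all
anchors of~$L$ from some anchor onwards. By Lemma~\ref{chains}(c) it is the whole
of~$G$. Hence $G$ received $2x|G|\ge2(|L|-2x+2)$ coins. It has spent at most
$14-2x$ of them, which leaves at least $2(|L|-x-5)$.

In both cases the unspent coins cover the debt, because
\begin{eqnarray*}
2(|L|-x-6)-t(8-2x)&\ge&8+2(t-2)x-t(8-2x)\\
&=&4(t-1)(x-2)\ \ge\ 0 .
\end{eqnarray*}
Therefore $8|Q|<4n$. \qed

\medskip
For fixed~$k$ and large~$\lambda$ the lower bound of Theorem~\ref{range} can be
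improved by using runs at many scales.

\begin{theorem}
For every $k\ge3$,
$$
\liminf_{\lambda\to\infty}\lambda\rho_k(\lambda)\ge
\max\left\{\frac83,\ \frac1k\left\lfloor\frac{(k+2)^2}{4}\right\rfloor\right\}
>\frac{k+4}{4}.
$$
This holds already for binary words.
\label{lower}
\end{theorem}

{\bf Proof.} For odd $\ell\ge3$, the {\it block} $B(\ell)$ is the alternating word
$0101\ldots0$ of length~$\ell$. We identify a sequence $(\ell_1,\ldots,\ell_M)$ of
such numbers with the word $B(\ell_1)\cdots B(\ell_M)$. In this word $00$ occurs
exactly at the boundaries between blocks.

Consider a segment $(\ell_i,\ldots,\ell_j)$, where $1<i\le j<M$, which has a
period $d\le j-i+1$ as a sequence. Suppose that some value occurs exactly once
among its first~$d$ terms, and that
$$
\ell_{i-1}\ne\ell_{i-1+d},\qquad \ell_{j+1}\ne\ell_{j+1-d}.
$$
The corresponding factor has period $p=\ell_i+\cdots+\ell_{i+d-1}$. This period
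extends by exactly $\ell'=\min\{\ell_{i-1},\ell_{i-1+d}\}$ letters to the left and
$\ell''=\min\{\ell_{j+1},\ell_{j+1-d}\}$ letters to the right. The extended factor
without its last~$p$ letters is
\begin{equation}
(\ell',\ell_i,\ldots,\ell_{j-d},\ell'').
\label{arm}
\end{equation}
If the word~(\ref{arm}) has length at least~$p$, we obtain a run with this arm.
Its minimal period is~$p$, because of the value which occurs only once. The
occurrences of $00$ in the run determine $i$ and~$j$, so different segments give
different runs.

To apply Corollary~\ref{test} we use two remarks on the periods of~(\ref{arm}).
\begin{enumerate}
\item[(i)] No period is less than the length of a block of~(\ref{arm}). Indeed,
in a word with period~$q$ which contains $00$, every factor of length $q+1$
contains~$00$.
\item[(ii)] Suppose that a value~$\ell$ occurs exactly once among
$\ell_i,\ldots,\ell_{j-d}$, and that its block is followed in~(\ref{arm}) by at
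least~$K$ letters. Then no period is less than~$K$, since a smaller period would
produce a second occurrence of $0B(\ell)0$.
\end{enumerate}

Fix~$J$ and let $N$ be odd and large compared with~$J$. Put $H_t=N+4+2t$. Starting
with a sequence~$U_0$ which contains none of $H_0,\ldots,H_{J-1}$, define
$U_{t+1}=(U_t,H_t,U_t)$, as in the construction of Zimin words. Take $w=U_J$.

For $t<J$ the sequence $U_J$ consists of $2^{J-t}$ copies of~$U_t$ with single
separators between them. The separators belong to $\{H_t,\ldots,H_{J-1}\}$, and
consecutive separators differ. Each separator~$H$ except the first and the last
gives a segment $(U_t,H,U_t)$, where $d$ is the number of terms of $(U_t,H)$. Here
$\ell',\ell''\ge N$, so we get a run. We call it a run of {\it level}~$t$. There
are at least $2^{J-t}-3$ runs of level~$t$.

Let $t\ge1$, and let $S$ be the length of the word $U_{t-1}$. A run of level~$t$
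has period $2S+H_{t-1}+H<3(S+N)$. By~(ii) with $\ell=H_{t-1}$ and $K=S+N$, it is
3-primary, and hence $k$-primary. These levels give $2^J-O(J)$ runs. We now choose
$U_0$ in two ways.

First let $U_0=(3,N,N+2,3)$. The runs of level~0 have period $3N+O(J)$, and they
are 3-primary by~(ii) with $\ell=N$ and $K=2N$. In addition, each copy of~$U_0$
except the first and the last gives the six runs below, where $H$ is the
separator following that copy.
$$
\begin{array}{l|c|c|l}
\mbox{segment}&d&p&\mbox{arm}\\ \hline
(N)&1&N&(3,N)\\
(N+2)&1&N+2&(N,3)\\
(3,N)&2&N+3&(N,3)\\
(N+2,3)&2&N+5&(3,N+2)\\
(3,H,3)&2&H+3&(N+2,3,N)\\
(3,N,N+2,3)&3&2N+5&(N+2,3,N)
\end{array}
$$
They are 3-primary by~(i), since $p<3N$. Altogether we have $8\cdot2^J-O(J)$
primary runs with period at least~$N$ in a word of length at most $2^J(3N+O(J))$.
Take for~$N$ the least odd number not less than~$\lambda$. Letting
$\lambda\to\infty$ and then $J\to\infty$ gives the bound $8/3$.

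Now let $U_0$ consist of $k-1$ copies of $A=H_J$, and put $u=\lfloor k/2\rfloor+1$.
Let $H$ be a separator between copies of~$U_0$, other than the first and the last.
For $u\le d\le k$ take the segment consisting of~$H$ with $d-1$ copies of~$A$ on
each side. Again $\ell',\ell''\ge N$, so we get a run. Its period $p=(d-1)A+H$
satisfies $uN\le p<kA$, and its arm contains $B(A)$. By~(i) it is $k$-primary.
Together with the levels $t\ge1$, we have $(k+2-u)2^J-O(J+k)$ runs of
$Rp^k_{uN}(w)$ in a word of length at most $2^JkA$. Take for~$N$ the least odd
number not less than $\lambda/u$. The same passage to the limit gives the bound
$u(k+2-u)/k=\lfloor(k+2)^2/4\rfloor/k$. \qed

\medskip
Every exponent is at least~2. Hence the coefficient $(k+19)/2$ in
Theorem~\ref{exponents} cannot be replaced by $(k+4)/2$, or by any number less
than $16/3$.

Finally, let $clp^k_\lambda(w)$ be the largest number of runs of $Rp^k_\lambda(w)$
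which contain one position. We use the bound
\begin{equation}
clp^3_\lambda(w)\le44\ln(2n/\lambda)\qquad(\lambda\le n),
\label{kolcover}
\end{equation}
which is established in the proof of Theorem~19 of~\cite{Kol}.

\begin{theorem}
For $k\ge3$ and $\lambda\le n$,
$$
clp^k_\lambda(w)\le\left(\frac{k}{\ln k}+O\Bigl(\frac{k}{\ln^2k}\Bigr)\right)
\ln\frac n\lambda+O(k),
$$
with absolute implied constants. Some word of length~$n$ has
$clp^k_\lambda(w)\ge(k-1)(\log_k(n/\lambda)-3)$.
\label{cover}
\end{theorem}

{\bf Proof.} Fix a position~$z$. By~(\ref{kolcover}), it suffices to count the
3-secondary runs of $Rp^k_\lambda(w)$ which contain~$z$. Let $t(q)$ be the number
of those whose generators have period~$q$. Their periods~$p$ satisfy $3q\le p<kq$.
Hence $q>\lambda/k$, and one generating pair contributes at most $k-3$ runs. One of
the generators contains~$z$, and it is 3-primary. So, by~(\ref{kolcover}), at most
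$44\ln(2kn/\lambda)$ values of~$q$ have $t(q)>0$.

We first show that $t(q)\le k+4$. Let $T\equiv w[s..f)$ be a run with period~$q$
containing~$z$. By Lemma~\ref{generated} and Proposition~\ref{overlap}, a counted
run with right generator~$T$ satisfies the first of the conditions
\begin{equation}
z-s-q<p<K,\qquad f-z-q<p<K,
\label{sides}
\end{equation}
where $K=\min\{|T|,kq\}$. A counted run with left generator~$T$ satisfies the
second. In each case $p$ lies in one residue class modulo~$q$.

Suppose that $T$ is the only run with period~$q$ containing~$z$. If only one of the
two kinds occurs, then $t(q)\le k-3$. If both occur, (\ref{sides}) gives
$t(q)\le(2K-|T|)/q+4\le k+4$. Suppose instead that $z$ lies in two runs $T_1,T_2$
with period~$q$, listed from left to right. Then $z$ is within~$q$ of the end
of~$T_1$ and of the start of~$T_2$. By~(\ref{sides}), at most two counted runs have
the right generator~$T_1$, and at most two have the left generator~$T_2$. All the
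others are generated by $(T_1,T_2)$. Thus $t(q)\le k+1$. In either case at most
three pairs contribute to $t(q)$.

Call $q$ {\it heavy} if $t(q)\ge36$. Then some pair contributes at least $t(q)/3$
runs. These runs are nested, and each extends the previous one by at least~$q$
letters at both ends. Since $t(q)/3-1\ge t(q)/4$, two runs with period~$q$ cover
all positions within distance $t(q)q/4$ of~$z$.

Let $q<q'$ be heavy, and suppose that $t(q)q/4\ge3q'$. Then the $6q'+1$ positions
nearest to~$z$ are covered by two runs with period~$q$ and also by two runs with
period~$q'$. They split into at most three intervals, each lying in one run of
each period. By Proposition~\ref{overlap} each interval is shorter than $2q'$, a
contradiction. Hence $q'/q>t(q)/12$.

It follows that the sum of $\ln(t(q)/12)$ over all heavy~$q$ except the largest is
at most $\ln(kn/\lambda)$. The function $t/\ln(t/12)$ increases for $t\ge36$. Heavy
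values exist only if $k\ge32$, and then they contribute at most
$$
\frac{k+4}{\ln((k+4)/12)}\,\ln\frac{kn}{\lambda}+k+4 .
$$
The other values contribute at most $35\cdot44\ln(2kn/\lambda)$. This proves the
upper bound.

For the lower bound we may assume that $n>k^3\lambda$. Take distinct letters
$c_0,c_1,\ldots$, let $W_0$ be empty, and put $W_{j+1}=(W_jc_j)^{k-1}W_j$. Then
$|W_j|=k^j-1$. Let $J=\lfloor\log_k(n/2)\rfloor$, and let $w$ be $W_JW_J$ padded to
length~$n$ with a new letter.

For $1\le j<J$ and $1\le l\le k-1$, the word $Y=(W_jc_j)^lW_j$ is both a prefix and
a suffix of~$W_J$. So $YY$ occurs at the centre of $W_JW_J$. The word~$Y$ is
primitive, because exactly one of the cyclic distances between consecutive
letters~$c_j$ in it differs from~$k^j$. Hence $YY$ extends to a run with period
$|Y|=(l+1)k^j-1$. The arm of this run contains~$Y$, whose first letter~$c_j$ is at
position~$k^j$. So every period of the arm is at least $k^j>|Y|/k$, and the run is
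$k$-primary. These runs have different periods and a common position. More than
$\log_k(n/\lambda)-3$ of the values of~$j$ satisfy $k^j\ge\lambda$, and each of them
gives $k-1$ runs of $Rp^k_\lambda(w)$. \qed

\section{Conclusion}

The three bounds of~\cite{Kol} hold for every threshold~$k$, and their best
coefficients are asymptotic to $k/4$, $k/2$ and $k/\ln k$. For the first two
bounds the best coefficient is now known up to an absolute additive constant. When
no runs are discarded, the density is known exactly for all $\lambda\ge9$.

We have not determined the best coefficient for any fixed~$k$. For the original
definition our results give
$$
\frac83\le\liminf_{\lambda\to\infty}\lambda\rho_3(\lambda)\le
\sup_\lambda\lambda\rho_3(\lambda)\le\frac92 .
$$
Lemma~\ref{coins} treats the two orders independently, and a coefficient below~4
seems to require a closer link between them. Also, Theorem~\ref{cover} relies on
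the bound~(\ref{kolcover}) and does not improve it for $k=3$. It remains open
whether 9 is the least~$\lambda$ with $\rho_\infty(\lambda)=1/2$.

\end{document}
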